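# Doubly periodic solutions of the focusing nonlinear Schrödinger equation beyond first order: infinite genus, Talbot resonance and exact recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-parameter family of Akhmediev, Eleonskii and Kulagin is the standard model of exact Fermi-Pasta-Ulam recurrence in the focusing nonlinear Schrödinger equation. Its members are finite-gap solutions of genus two. We determine exactly when double periodicity forces a smooth solution to be finite-gap. For regular or half-period-shifted recurrence, this happens if and only if the recurrence distance is a rational multiple of the linear Talbot length. For every irrational ratio we construct a continuum of real-analytic doubly periodic solutions of infinite genus. We also prove that (a) almost every A-type or B-type solution is a limit of solutions of each higher genus with the same periods, (b) inputs that recur exactly are dense among all periodic inputs, and (c) a pump with one pair of nonzero sidebands never recurs exactly.

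## I. INTRODUCTION

Modulation instability (MI) of a continuous wave (CW) is one of the basic effects described by the focusing nonlinear Schrödinger equation (NLSE). In its nonlinear stage, energy passes from the pump to a comb of sidebands and then returns. This is a form of Fermi-Pasta-Ulam recurrence. Finite-gap theory [1] describes it accurately for weak modulations [2]. However, finite-gap solutions are in general only quasi-periodic, so the return is approximate.

The return is exact for the first-order solutions of Akhmediev, Eleonskii and Kulagin [3]. Conforti, Mussot, Kudlinski, Trillo and Akhmediev [4] studied them as the widest family of doubly periodic solutions then known. They computed the Fourier coefficients and described regular recurrence, shifted recurrence and amplification outside the MI band. These effects have since been observed [5,6], and the Lax spectrum and instabilities of the family have been analysed [7,8]. Other two-phase and three-phase solutions in elliptic functions are known [9,10], and the recurrence has been interpreted as a nonlinear Talbot effect [11]. All these solutions have low genus.

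It is natural to ask how large the full class of doubly periodic solutions is. For elliptic integrable equations, such as those governing harmonic tori, double periodicity forces finite genus [12,13]. For dispersive equations, the closest result is due to Gérard, Kappeler and Topalov [14] and concerns the Benjamin-Ono equation on a circle of length $2\pi$. Solutions whose period is a rational multiple of $\pi$ are finite-gap. For every other period there are infinite-gap periodic solutions, and those constructed in [14] do not belong to $H^1$. The proofs use the fact that the Benjamin-Ono frequencies are explicit affine functions of the actions. The authors note that no such result was known for the NLSE.

Here we establish the corresponding alternative for smooth solutions of the focusing NLSE, with no restriction on the amplitude. As in [3,4], recurrence is understood up to a constant phase. This freedom allows the infinite-gap solutions to be real-analytic.

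We borrow the use of Weyl's equidistribution theorem from [14]. Period-preserving deformations of spectral curves and the opening of double points are established techniques [15–19]. We add a nondegeneracy property that survives the opening of a gap, so that the procedure can be repeated indefinitely with both periods fixed. We also give a positivity argument that replaces the explicit frequencies of [14].

Section II states the main results and constructs the new solutions. Section III proves the restrictions that recurrence imposes on the spectrum. Section IV discusses which inputs recur exactly, and Sec. V concludes.

## II. DOUBLY PERIODIC SOLUTIONS OF ARBITRARY GENUS

We use the normalisation of [4],

$$i\psi_z+\tfrac12\psi_{tt}+|\psi|^2\psi=0. \tag{1}$$

A solution $\psi\in C^\infty(\mathbb R^2)$ is *doubly periodic* with periods $(T,L,\tau)$, where $T,L>0$, if for some real $\theta$

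$$\psi(t+T,z)=\psi(t,z),\qquad \psi(t+\tau,z+L)=e^{i\theta}\psi(t,z). \tag{2}$$

The B-type solutions of [4] have $\tau=0$. The A-type solutions have $\tau=T/2$, and our $L$ is then half of the spatial period used in [4]. Let $z_T=T^2/\pi$ be the Talbot length of the linear equation. We call the periods *commensurate* if

$$\boxed{\;L/z_T\in\mathbb Q\quad\text{and}\quad \tau/T\in\mathbb Q\;} \tag{3}$$

Equation (1) is the compatibility condition of $\Phi_t=U\Phi$ and $\Phi_z=V\Phi$, where

$$U=\begin{pmatrix}-i\lambda&\psi\\-\bar\psi&i\lambda\end{pmatrix},\qquad V=\lambda U+\frac i2\begin{pmatrix}|\psi|^2&\psi_t\\ \bar\psi_t&-|\psi|^2\end{pmatrix}. \tag{4}$$

We normalise $\Phi(0,0)=I$ and put $M=\Phi(T,0)$ and $\Delta(\lambda)=\frac12\operatorname{tr}M$. For real $\lambda$ we have $M\in SU(2)$. Hence the real zeros of $1-\Delta^2$ have even order, and $M=\pm I$ at each of them.

The zeros of odd order are the *branch points*. They form conjugate pairs. If there are $2N<\infty$ of them, $\psi$ is *finite-gap* of genus $N-1$. Otherwise its genus is infinite.

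Outside a large disc, the zeros of $1-\Delta^2$ come in pairs near the points $k_n=n\pi/T$ [20]. The $n$th pair is either a real double zero (a *closed gap*) or two simple conjugate zeros (an *open gap*).

**Theorem 1.**

*(a) If the periods are commensurate, every doubly periodic solution is finite-gap.*

*(b) If they are not, there is a continuum of real-analytic doubly periodic solutions of infinite genus with these periods and with pairwise different $\Delta$.*

*(c) For every doubly periodic solution, the indices of the open gaps have density zero in $\mathbb Z$.*

Solutions with different $\Delta$ are not related by translations or phase rotations. To compare the new solutions with the first-order ones, we use the set

$$\mathcal K_d=\{(t,z)\in\mathbb C^2:\ |\mathrm{Re}\,t|\le T,\ |\mathrm{Re}\,z|\le L,\ |\mathrm{Im}\,t|\le d,\ |\mathrm{Im}\,z|\le d\}.$$

**Theorem 2.** *Let $\psi^0$ be an A-type or B-type solution with $L/z_T$ irrational. There is $d>0$ with the following property. For every $\varepsilon>0$ and every $g\in\{3,4,\dots,\infty\}$, there is a continuum of doubly periodic solutions of genus $g$, with pairwise different $\Delta$ and with the same $(T,L,\tau)$ as $\psi^0$. They are holomorphic inside $\mathcal K_d$ and satisfy $|\psi-\psi^0|\le\varepsilon$ there.*

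The rest of this section proves Theorems 1(b) and 2.

### A. Finite-gap solutions

Consider matrix polynomials

$$W(\lambda)=-i\sigma_3\lambda^N+W_1\lambda^{N-1}+\dots+W_N,\qquad W_j\in su(2). \tag{5}$$

The determinant $P=\det W$ is real and monic of degree $2N$. Let $\mu=\sqrt P\sim\lambda^N$, and let $(\cdot)_+$ denote the polynomial part at infinity. It is classical [1,21] that

$$W_t=[U,W],\quad W_z=[V,W],\qquad U=(\lambda W/\mu)_+,\quad V=(\lambda^2W/\mu)_+ \tag{6}$$

define commuting polynomial vector fields that preserve $P$. The matrices $U,V$ have the form (4) with $\psi=(W_1)_{12}$, and $\psi$ solves (1). We say that $W(0,0)$ *generates* $\psi$.

For real $\lambda$, $P$ is the squared norm of $W$, so the flows are global. We use three further properties.

* The expansion of $W/\mu$ in powers of $1/\lambda$ is determined recursively by $\psi$ and its $t$-derivatives.
* For real $x$, the matrices $W$ and $(\lambda-x)W$ generate the same solution.
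* If $W(t,z)$ is holomorphic near $\mathcal K_d$, then so are the solutions of (6) with nearby initial values. They depend continuously on these values, uniformly on $\mathcal K_d$. Every $W(t,z)$ is holomorphic near $\mathcal K_d$ for small $d$.

We call $W$ *regular* if the roots of $P$ are simple. They are then non-real.

**Lemma 1.** *Let $W^0$ be regular, with determinant $P^0$, and let $x_0$ be real.*

*(i) Every real monic polynomial close to $P^0$ is the determinant of a matrix (5) close to $W^0$.*

*(ii) Every real monic polynomial $\tilde P$ that is close to $(\lambda-x_0)^2P^0$ and positive on $\mathbb R$ is the determinant of a matrix of the form (5), of degree $N+1$, close to $(\lambda-x_0)W^0$.*

*Proof.* (i) Write $W^0=-i(A\sigma_3+B_1\sigma_1+B_2\sigma_2)$ with real polynomials, so that $P^0=A^2+B_1^2+B_2^2$. The three polynomials have no common zero. Hence any real polynomial of degree below $2N$ can be written as $2(A\dot A+B_1\dot B_1+B_2\dot B_2)$ with real polynomials $\dot A,\dot B_1,\dot B_2$. Reducing $\dot B_1,\dot B_2$ modulo $A$ makes all three degrees smaller than $N$. Thus $\det$ is a submersion at $W^0$.

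(ii) Choose $C\in su(2)$ with $[C,W^0(x_0)]\neq0$. Since $[C,W]$ is orthogonal to $W$, for $\sigma\ge0$ and real $y$ we have

$$\det\big((\lambda-y)W+\sqrt\sigma\,[C,W]\big)=(\lambda-y)^2\det W+\sigma\det[C,W].$$

Regard the right-hand side as a function of $(W,y,\sigma)$, with $\sigma$ of either sign, and differentiate at $(W^0,x_0,0)$. Variations of $W$ give all multiples of $(\lambda-x_0)^2$ of degree below $2N+2$. The $y$-derivative has a simple zero at $x_0$, and the $\sigma$-derivative does not vanish there. The map is therefore a submersion, and it attains $\tilde P$ at a nearby point. Evaluation at $\lambda=y$ gives $\sigma\det[C,W(y)]=\tilde P(y)>0$, so $\sigma>0$. ∎

### B. Periodicity conditions

Join each pair of conjugate roots of $P$ by a cut $\Gamma_j$, $j=1,\dots,N$. The cuts are disjoint and symmetric about the real axis, and $\mu$ is single-valued outside them. When $P$ varies slightly, we keep each cut inside a fixed symmetric loop $\gamma_j$.

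We also allow $P$ to contain one factor $(\lambda-x)^2+s$, where $x$ is real and away from the other cuts, and $s$ is small and of either sign. Its cut is the segment between its two roots, which is a point when $s=0$.

**Lemma 2.** *For each real polynomial $p$ there are a unique function $f$, holomorphic outside the cuts, and unique constants $f_j$ such that*

$$f=p+O(1/\lambda)\ \text{ at infinity},\qquad (f-f_j)/\mu\ \text{ is holomorphic near }\Gamma_j. \tag{7}$$

*The $f_j$ are real. The quantities $f$, $f_j$ and $(f-f_j)/\mu$ depend analytically on $p$ and $P$, also at $s=0$.*

*Proof.* Let $p=0$. Then $\mu f'$ is entire and $O(\lambda^{N-2})$. So $df$ is a holomorphic differential on the curve $\mu^2=P$, with zero periods around all cuts. It follows that $f=0$ and $f_j=0$. If $s=0$, then $f$ is holomorphic at $x$, and we apply this argument with the double factor removed. This proves uniqueness.

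For existence, put

$$\frac f\mu=\Big(\frac p\mu\Big)_++\sum_j\frac{f_j}{2\pi i}\oint_{\gamma_j}\frac{d\zeta}{\mu(\zeta)(\lambda-\zeta)}$$

outside the loops, and continue inwards. The second condition in (7) holds for any constants $f_j$. The first is equivalent to

$$\sum_jf_j\oint_{\gamma_j}\frac{\zeta^k\,d\zeta}{\mu}=\oint_{|\zeta|=R}\frac{p\,\zeta^k\,d\zeta}{\mu},\qquad k=0,\dots,N-1, \tag{8}$$

with $R$ large. By uniqueness, this square system is invertible. The contours are fixed, which gives analyticity. Finally, $\overline{f(\bar\lambda)}$ solves the same problem with constants $\bar f_j$, so the $f_j$ are real. ∎

The choice $p=\lambda$ defines the quasimomentum $\kappa=\lambda+m/\lambda+\dots$. The choice $p=\lambda^2+2m$ defines the quasienergy $\Omega$. Near infinity we can write

$$\Omega=E(\kappa),\qquad E(\kappa)=\kappa^2+O(1/\kappa). \tag{9}$$

We call $\Pi(P)=(\kappa_1,\dots,\kappa_N;\Omega_1,\dots,\Omega_N)\in\mathbb R^{2N}$ the *period map*.

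**Lemma 3.** *Let a regular $W$ generate $\psi$. The first relation in (2) is equivalent to the first of the conditions*

$$\boxed{\;T\kappa_j\in\pi\mathbb Z,\qquad \tau\kappa_j+L(\Omega_j-\beta)\in\pi\mathbb Z\qquad\text{for all }j\;} \tag{10}$$

*The second relation in (2) holds for some $\theta$ if and only if the second condition holds for some real $\beta$. If $\psi$ is $T$-periodic, then $\Delta=\cos T\kappa$ and the branch points are exactly the roots of $P$.*

*Proof.* Diagonalise $W/\mu$ near infinity. In this gauge the linear system is diagonal, with coefficients $-i\lambda\sigma_3+O(1/\lambda)$ and $-i\lambda^2\sigma_3+O(1/\lambda)$. Integrating it, we obtain

$$W/\mu=-iH\sigma_3H^{-1},\qquad \Phi(t,z)=H(t,z)\,e^{-i\sigma_3(\lambda t+\lambda^2z)}H(0,0)^{-1}, \tag{11}$$

with $H=I+O(1/\lambda)$ holomorphic at infinity.

Let $f$ correspond to $p=\tau\lambda+L\lambda^2+\theta/2$ in Lemma 2. Then $f=\tau\kappa+L(\Omega-\beta)$ with $\beta=2m-\theta/(2L)$.

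Suppose that all $f_j\in\pi\mathbb Z$. By (7), the matrix $Y=\cos f+(\sin f/\mu)\,W(0,0)$ is entire, and $\det Y=1$. By (11), the entire matrix $\Phi(\tau,L)Y^{-1}$ tends to $e^{i\theta\sigma_3/2}$ at infinity, so it is constant. Therefore

$$W(\tau,L)=e^{i\theta\sigma_3/2}\,W(0,0)\,e^{-i\theta\sigma_3/2}.$$

The flows (6) commute with this conjugation, and the second relation in (2) follows.

Conversely, that relation implies the last displayed equation, because $\psi$ determines $W/\mu$. Hence $Y=e^{-i\theta\sigma_3/2}\Phi(\tau,L)$ commutes with $W(0,0)$. A regular $W$ vanishes nowhere, so $Y=y_0+y_1W(0,0)$ with entire functions $y_0,y_1$ that are real on $\mathbb R$.

The eigenvalue $\nu=y_0-i\mu y_1$ satisfies $\overline{\nu(\bar\lambda)}=1/\nu(\lambda)$. Its winding number along each symmetric loop is therefore zero, and $\tilde f=i\log\nu$ is single-valued. By (11), we may choose $\tilde f=p+O(1/\lambda)$. The values of $\nu$ on the two banks of $\Gamma_j$ are reciprocal, so those of $\tilde f$ add up to a constant $2\tilde f_j\in2\pi\mathbb Z$. Then $(\tilde f-\tilde f_j)/\mu$ has no jump, and its singularities at the ends of $\Gamma_j$ are removable. Uniqueness in Lemma 2 gives $f_j=\tilde f_j\in\pi\mathbb Z$.

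The same argument with $(\tau,L,\theta)$ replaced by $(T,0,0)$ and $f=T\kappa$ treats the first relation, and gives $\Delta=\cos T\kappa$. Finally, $1-\Delta^2=P\,(\sin T\kappa/\mu)^2$, and $\sin T\kappa/\mu$ is entire. ∎

### C. Deformations with fixed periods

Conditions (10) are preserved if the $\kappa_j$ stay fixed while all $\Omega_j$ and $\beta$ change by the same amount. Let a dot denote a variation of $P$ at fixed $\lambda$, and a prime the $\lambda$-derivative. Suppose that

$$\dot\kappa_j=0,\qquad\dot\Omega_j=b\qquad\text{for all }j. \tag{12}$$

Then

$$\boxed{\;\dot\kappa\,\Omega'-(\dot\Omega-b)\,\kappa'=b\;} \tag{13}$$

To prove this, write $\kappa=\kappa_j+u\mu$ and $\Omega=\Omega_j+v\mu$ near $\Gamma_j$, with $u,v$ holomorphic. The left-hand side of (13) equals

$$P(\dot uv'-\dot vu')+\tfrac12P'(v\dot u-u\dot v)+\tfrac12\dot P(uv'-vu'), \tag{14}$$

so it is entire. By (9) it tends to $b$ at infinity, and Liouville's theorem gives (13). This derivation is also valid at $s=0$. Identities of this kind are standard in Whitham theory [15,19].

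We call $P$, and any $W$ with $\det W=P$, *nondegenerate* if $d\Pi$ is invertible at $P$.

**Lemma 4.** *Consider polynomials $P$ with simple non-real roots.*

*(i) If a variation (12) with $b\ne0$ exists, then $P$ is nondegenerate.*

*(ii) The map $\Pi$ is not constant along any non-constant smooth path.*

*Proof.* (i) The functions $a=\mu\kappa'$ and $c=\mu\Omega'$ are polynomials of degrees $N$ and $N+1$. The functions $\mu\dot\kappa$ and $\mu(\dot\Omega-b)$ are polynomials of degree at most $N$.

Multiplying (13) by $P$ shows that a common zero of $a$ and $c$ must be a root of $P$. At such a root, $a=uP'/2$ and $c=vP'/2$. Thus $u=v=0$ there and (14) vanishes, contrary to $b\neq0$. So $a$ and $c$ are coprime.

Now take a vector in the kernel of $d\Pi$. Equation (13) gives $(\mu\dot\kappa)\,c=(\mu\dot\Omega)\,a$. Since $\deg(\mu\dot\Omega)<\deg c$, both $\mu\dot\Omega$ and $\mu\dot\kappa$ vanish. At a root of $P$ their values are $v\dot P/2$ and $u\dot P/2$, and $(u,v)\ne(0,0)$. Hence $\dot P$ has $2N$ zeros and degree below $2N$, so $\dot P=0$.

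(ii) If $\Pi$ is constant along a path, Eq. (13) with $b=0$ shows that the germ $E$ in (9) is constant. It suffices to show that $E$ determines $P$.

The functions

$$g_1=E'(\kappa)=c/a,\qquad g_2=E''(\kappa)^2=(g_1')^2P/a^2$$

are rational in $\lambda$. By Lüroth's theorem they generate a field $\mathbb C(r)$, for some rational function $r(\lambda)$. The quadratic differential

$$d\kappa^2=a^2\,d\lambda^2/P=dg_1^2/g_2$$

is therefore the pull-back under $r$ of a quadratic differential $q$.

Since $g_1$ has a simple pole at infinity, $r$ is unramified there. Hence $q$ has a pole of order four at $r(\infty)$. Any other preimage of this point would be a pole of $d\kappa^2$ of order at least four. But the finite poles of $d\kappa^2$ are simple. Thus $r$ has degree one, and $\lambda$ is a rational function of $g_1$ and $g_2$.

Suppose that $\tilde P$ has the same germ $E$. The equation $\tilde\kappa(\tilde\lambda)=\kappa(\lambda)$ defines $\tilde\lambda=\lambda+O(1/\lambda)$ and identifies the two pairs $(g_1,g_2)$. Each of $\lambda,\tilde\lambda$ is then a rational function of the other, so $\tilde\lambda=\lambda$ and $\tilde a^2/\tilde P=a^2/P$. The roots of $P$ are the points where this function has odd order. Hence $\tilde P=P$. ∎

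### D. Opening of resonant gaps

Fix incommensurate periods and $d>0$. We call a solution a *seed* if it has these periods and is generated by a regular nondegenerate matrix whose evolution is holomorphic near $\mathcal K_d$.

**Lemma 5.** *Let $\psi$ be a seed and let $\varepsilon,R>0$. Within distance $\varepsilon$ of $\psi$ on $\mathcal K_d$, there is a one-parameter family of seeds whose genus is larger by one. Their sets of branch points are pairwise different, and each contains a point of modulus greater than $R$.*

*Proof.* Let $P$ satisfy (10) with $\beta=\beta_0$. By nondegeneracy, the equation

$$\Pi(P_\beta)=\Pi(P)+(0,\dots,0;\ \beta-\beta_0,\dots,\beta-\beta_0)$$

defines $P_\beta$ on a small compact interval $J$ centred at $\beta_0$. Each $P_\beta$ satisfies (10). By Lemma 1(i), we may shrink $J$ so that $P_\beta=\det W_\beta$, where $W_\beta$ generates a seed within $\varepsilon/2$ of $\psi$.

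We first find a resonant closed gap. For large $n$, let $x_n(\beta)$ be the real point near $k_n$ where $\kappa=k_n$. By (9), uniformly on $J$,

$$F_n(\beta):=\frac{\tau k_n+L[\Omega(x_n)-\beta]}{\pi}=\frac{L}{z_T}n^2+\frac\tau Tn-\frac{L\beta}\pi+O(1/n). \tag{15}$$

At least one of $L/z_T$ and $\tau/T$ is irrational. By Weyl's theorem [22], the sequence $(L/z_T)n^2+(\tau/T)n$ is equidistributed modulo one. The intermediate value theorem then gives arbitrarily large $n$ and interior points $\beta_n\in J$ with $F_n(\beta_n)\in\mathbb Z$. Fix such an $n$, large enough that $x_n>R$, $\kappa'(x_n)>0$ and $E''(k_n)>0$.

We now open this gap. Consider

$$\tilde P=P\cdot[(\lambda-x)^2+s]$$

with $(P,x,s)$ near $(P_{\beta_n},x_n,0)$. These variables are local coordinates on the real monic polynomials of degree $2N+2$. Label the new cut by $j=0$. At $s=0$, the functions $\kappa$ and $\Omega$ are those of $P$, with $\kappa_0=\kappa(x)$ and $\Omega_0=\Omega(x)$. So the base point satisfies (10) for $j=0,\dots,N$.

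Take a variation (12) at the base point and evaluate (14) at $\lambda=x$. There $\tilde P=\tilde P'=0$, and

$$\dot{\tilde P}=P(x)\dot s,\qquad u^2=\frac{\kappa'^2}{P(x)},\qquad\Big(\frac vu\Big)'=\Big(\frac{\Omega-\Omega_0}{\kappa-\kappa_0}\Big)'=\frac12E''\kappa'.$$

Equation (13) becomes

$$\boxed{\;b=\tfrac14\,\kappa'(x_n)^3\,E''(k_n)\,\dot s\;} \tag{16}$$

A vector in the kernel of the enlarged period map has $b=0$, hence $\dot s=0$. Nondegeneracy of $P_{\beta_n}$ then gives $\dot P=0$, and $\dot\kappa_0=\kappa'(x_n)\dot x=0$ gives $\dot x=0$. So the enlarged period map is a local diffeomorphism.

We can therefore increase $\beta$ and all $N+1$ numbers $\Omega_j$ by the same amount, keeping the $\kappa_j$ fixed. By (16), $ds/d\beta>0$ at $\beta_n$. For $\beta$ slightly above $\beta_n$, the polynomial $\tilde P$ is positive on $\mathbb R$, has simple roots, is nondegenerate and satisfies (10). By Lemma 1(ii), it is the determinant of a matrix as close as we wish to $(\lambda-x_n)W_{\beta_n}$. Lemma 3 and continuous dependence on $\mathcal K_d$ complete the proof. ∎

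Repeating Lemma 5 gives a continuum of solutions of each higher finite genus, arbitrarily close to any seed.

To reach infinite genus, we work in the Banach space of functions that are continuous on $\mathcal K_d$ and holomorphic inside. The function $\Delta$ depends continuously on $\psi$ in this space, locally uniformly in $\lambda$. At level $0$, take the closed ball of radius $\varepsilon$ about a seed.

Given a ball of level $k$ centred at a seed, use Lemma 5 to choose two seeds in its interior. They have different $\Delta$, and each has a branch point of modulus greater than $k+1$. Surround them by closed balls of level $k+1$, contained in the given ball and of radius at most $2^{-k-1}\varepsilon$. Take these balls so small that:

1. no element of one ball has the same $\Delta$ as an element of the other;
2. for every element, $1-\Delta^2$ has a zero of odd order and of modulus greater than $k$.

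The second requirement can be met by Rouché's theorem, since the total multiplicity in a small disc about a branch point stays odd.

Along each of the continuum of nested chains, the centres converge. Along a subsequence their phase factors $e^{i\theta}$ converge too. The translates of $(-T,T)\times(-L,L)$ by the periods cover the plane. By (2) and Cauchy's estimates, the convergence therefore holds locally uniformly on $\mathbb R^2$, with all derivatives. The limit is a real-analytic solution of (1) and (2). It has infinite genus by requirement 2, and different chains give different $\Delta$ by requirement 1.

It remains to supply seeds. The CW $\psi=a_0e^{ia_0^2z}$, $a_0>0$, satisfies (2) for all periods. It is generated by $W=U$, and

$$P=\lambda^2+a_0^2,\qquad\kappa=\mu,\qquad\Omega=\lambda\mu+a_0^2/2,\qquad\Pi=(0;\,a_0^2/2).$$

Varying $a_0$ gives (12) with $b\neq0$. By Lemma 4(i), the CW is a seed. This proves Theorem 1(b).

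### E. The A-type and B-type solutions as seeds

The first-order solutions depend on three numbers $\alpha_1,\alpha_2,\alpha_3$. For the B-type, $0<\alpha_1<\alpha_2<\alpha_3$. For the A-type, $\alpha_3>0$ and $\alpha_1=\bar\alpha_2$ is not real. Let $e_1,e_2,e_3$ be their elementary symmetric functions.

At $z=0$ the field is a real non-constant periodic function $Q(t)$ satisfying [3,4]

$$Q_t^2+Q^4-2e_1Q^2-8\sqrt{e_3}\,Q+e_1^2-4e_2=0. \tag{17}$$

The roots of this quartic are $\pm\sqrt{\alpha_1}\pm\sqrt{\alpha_2}\pm\sqrt{\alpha_3}$, with an even number of minus signs. Define a matrix (5) with $N=3$ by its first row,

$$W_{11}=-i\big[\lambda^3+\tfrac12\lambda(e_1-Q^2)\big],\qquad W_{12}=\lambda^2Q+\tfrac i2\lambda Q_t-\sqrt{e_3}. \tag{18}$$

Equation (17) and its consequence $Q_{tt}=-2Q^3+2e_1Q+4\sqrt{e_3}$ give

$$W_t=[U,W],\qquad P=(\lambda^2+\alpha_1)(\lambda^2+\alpha_2)(\lambda^2+\alpha_3).$$

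These branch points agree with [7]. The matrix is regular. By uniqueness for the smooth periodic Cauchy problem, it generates the first-order solution.

We next use the periods given in [4], with $K$ the complete elliptic integral of the first kind. For the B-type, put $k_q^2=(\alpha_2-\alpha_1)/(\alpha_3-\alpha_1)$ and $\varrho=\alpha_1/(\alpha_3-\alpha_1)$. The formulas of [4] give

$$\frac L{z_T}=\frac{\pi}{2K(k_q)^2}\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{k_q^2+\varrho\,[1-(1-k_q^2)\sin^2\vartheta]}}. \tag{19}$$

This has a negative derivative in $\varrho$.

For the A-type, consider the triangle with vertices $0,\alpha_1,\alpha_3$. Let $\phi$ and $\chi$ be its angles at $\alpha_1$ and $\alpha_3$. The two elliptic moduli of [4] are $k=\sin(\phi/2)$ and $k_q=\sin(\chi/2)$, and

$$T=\frac{2K(k_q)}{|\alpha_1-\alpha_3|^{1/2}},\qquad L=\frac{K(k)}{|\alpha_1(\alpha_1-\alpha_3)|^{1/2}}.$$

The law of sines gives

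$$\frac L{z_T}=\frac{\pi K(k)}{4K(k_q)^2}\sqrt{\cos\phi+\sin\phi\cot\chi}. \tag{20}$$

This has a negative derivative in $\chi$.

In both cases $L/z_T$ has no critical points. In particular, it is irrational for almost all parameters. A common rescaling of the $\alpha_j$ changes $T$ and leaves $L/z_T$ fixed. Hence the first-order solutions with given $T$ and $L$ form smooth curves.

Along such a curve, Lemma 3 and continuity show that the $\kappa_j$ and the differences $\Omega_j-\Omega_1$ are locally constant. The tangent vector therefore satisfies (12). By Lemma 4(ii), $b$ cannot vanish on a whole subarc. By Lemma 4(i), the nondegenerate solutions are dense on the curve.

Choose $d$ so that the matrix $W(t,z)$ of $\psi^0$ is holomorphic near $\mathcal K_d$. Then there are seeds of genus two arbitrarily close to $\psi^0$. The construction of Sec. II D proves Theorem 2.

### F. Fourier spectra of the new solutions

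Let $\psi$ be a solution from Theorem 2. In the integral for its $\ell$th Fourier coefficient, we shift the contour to $\mathrm{Im}\,t=\pm d$. The moduli of the coefficients of both $\psi$ and $\psi^0$ have period $L$. Hence

$$\boxed{\;\Big|\,|\hat\psi_\ell(z)|-|\hat\psi^0_\ell(z)|\,\Big|\le\varepsilon\,e^{-2\pi d|\ell|/T}\quad\text{for all }\ell\text{ and all real }z\;} \tag{21}$$

Here $\hat\psi^0_\ell$ is given in closed form in [4]. Thus regular recurrence, shifted recurrence and periodic amplification outside the MI band all occur in every higher genus, including infinite genus. The sideband gain can be made arbitrarily close to that of $\psi^0$.

## III. RESTRICTIONS IMPOSED BY EXACT RECURRENCE

We now prove Theorem 1(a) and (c). Let $\psi$ be any smooth solution satisfying (2), and put $Y=e^{-i\theta\sigma_3/2}\Phi(\tau,L)$. Computing $\Phi(T+\tau,L)$ in two ways gives $MY=YM$. Both matrices are entire and have determinant one.

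### A. Quasimomentum and quasienergy at large $\lambda$

The Lax pair has a standard formal diagonalisation $H=I+\sum_{j\ge1}H_j\lambda^{-j}$ [23]. The $H_j$ are off-diagonal, and their entries are differential polynomials in $\psi,\bar\psi$. A phase rotation of $\psi$ conjugates $H$ by $e^{i\theta\sigma_3/2}$.

Truncate this series at a sufficiently high order. Apply Gronwall's inequality to the transformed system along the segments from $(0,0)$ to $(T,0)$ and to $(\tau,L)$. With $H_0=H(0,0)$, we obtain for every $r$

$$\begin{aligned}H_0^{-1}MH_0&=e^{-i\sigma_3T\kappa^{(r)}}+O\big(|\lambda|^{-r}e^{T|\mathrm{Im}\,\lambda|}\big),\\ H_0^{-1}YH_0&=e^{-i\sigma_3f^{(r)}}+O\big(|\lambda|^{-r}e^{|\mathrm{Im}(\tau\lambda+L\lambda^2)|}\big).\end{aligned} \tag{22}$$

Here $\kappa^{(r)}=\lambda+O(1/\lambda)$ and $f^{(r)}=L\lambda^2+\tau\lambda+\theta/2+O(1/\lambda)$ are Laurent polynomials.

Fix a large $R_0\in(\mathbb Z+\frac12)\pi/T$ and let

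$$\mathcal D=\{|\lambda|\ge R_0:\ |\lambda-k_n|\ge1/(4T)\text{ for all }n\}.$$

On $\mathcal D$ we have $|\sin T\lambda|\ge\mathrm{const}\cdot e^{T|\mathrm{Im}\,\lambda|}$. So $M$ has distinct eigenvalues there, and its eigenvectors are the columns of $H_0$ up to $O(\lambda^{-r})$. They are also eigenvectors of $Y$.

For either matrix, (22) determines the larger eigenvalue with relative error $O(\lambda^{-r})$. The same holds for the smaller one, since their product is one. The eigenvalues on the first eigenvector can therefore be written as $e^{-iT\kappa}$ and $e^{-if}$. The functions $\kappa$ and $f$ are holomorphic and single-valued on $\mathcal D$, and for every $r$

$$\kappa=\kappa^{(r)}+O(\lambda^{-r}),\qquad f=f^{(r)}+O(\lambda^{-r}).$$

As before, define $\Omega$ and the real constant $\beta$ by $f=\tau\kappa+L(\Omega-\beta)$ and $\Omega=\kappa^2+O(1/\lambda)$. Uniformly on $\mathcal D$, there is an asymptotic expansion

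$$\Omega\sim\kappa^2+\sum_{j\ge1}E_j\kappa^{-j}. \tag{23}$$

### B. Resonance condition at an open gap

Let $D_n$ be the disc $|\lambda-k_n|\le1/T$, with $|k_n|>R_0$, and let $C_n$ be the concentric circle of half its radius. We enlarge $R_0$ when needed. Put $w=\kappa-k_n$.

The relation $\sin^2(Tw/2)=[1-(-1)^n\Delta]/2$ extends $w^2$ holomorphically to $D_n$. Indeed, the right-hand side has modulus below one there, and $\arcsin^2\sqrt y$ is holomorphic for $|y|<1$. The extension is non-negative on the real axis. By the maximum principle, it equals $(\lambda-k_n)^2+O(1/n)$.

It therefore has one critical point $x_n=k_n+O(1/n)$ near the centre, and this point is real. Denote the critical value by $h_n^2$, with $h_n\ge0$. Then $h_n\to0$ and

$$w^2=\xi^2+h_n^2,\qquad\xi=(\lambda-x_n)\,[1+O(1/n)]. \tag{24}$$

The function $\xi$ is a conformal coordinate on and inside $C_n$. Since $1-\Delta^2=\sin^2Tw$, the gap is open exactly when $h_n>0$.

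As $Y$ commutes with $M$, we can write $Y=y_0+y_1(M-\Delta)$. Here $y_0$ is entire, and $y_1$ is meromorphic with poles only where $M=\pm I$. Thus

$$e^{-if}=y_0-iy_1\sin T\kappa.$$

At a closed gap, $w=\xi$, and this expression is meromorphic in $D_n$. It is an eigenvalue of $Y$, so both it and its inverse are bounded. Hence $\kappa$ and $\Omega$ extend holomorphically to $D_n$.

At an open gap, the zeros of $\det(M-\Delta)=1-\Delta^2$ in $D_n$ are simple. So $M\ne\pm I$ and $y_1$ is holomorphic there. The functions $w$ and $e^{-if}$ extend to $D_n$ cut along the segment $\xi\in[-ih_n,ih_n]$. So does $f$, because it is single-valued on $\partial D_n$.

On opposite banks of the cut, $w$ has opposite values and $e^{-if}$ has reciprocal values. As in Lemma 3, it follows that $\Omega=\Omega_n+G_nw$, where $G_n$ is holomorphic in $D_n$ and the constant $\Omega_n$ satisfies $\tau k_n+L(\Omega_n-\beta)\in\pi\mathbb Z$. Equivalently,

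$$\boxed{\;\frac L{z_T}n^2+\frac\tau Tn+\frac L\pi\,(\Omega_n-k_n^2-\beta)\in\mathbb Z\;} \tag{25}$$

On $\partial D_n$, Eq. (23) gives

$$G_n=2k_n+w+\frac{k_n^2-\Omega_n+O(1/n)}{w},\qquad w=\lambda-k_n+O(1/n).$$

The identity $\oint G_n\,d\lambda=0$ yields $\Omega_n=k_n^2+O(1/n)$. By the maximum principle, $G_n=\lambda+k_n+O(1/n)$ throughout $D_n$. Cauchy's estimate then gives

$$\frac{dG_n}{d\xi}=1+O(1/n)\quad\text{on and inside }C_n. \tag{26}$$

By (25), the number $(L/z_T)n^2+(\tau/T)n-L\beta/\pi$ lies within $O(1/n)$ of an integer at every open gap. For incommensurate periods, Weyl's theorem shows that such $n$ have density zero. This proves Theorem 1(c) in that case. For commensurate periods, (c) will follow from (a).

We need $\Omega_n$ to all orders. Since $G_n$ and $\kappa^{(r)}$ are holomorphic in $D_n$, Eq. (26) gives

$$\oint_{C_n}\frac{\Omega-\Omega_n}{\kappa-k_n}\,d\kappa=\oint_{C_n}G_n\,d\kappa=-\oint_{C_n}(\kappa-\kappa^{(r)})\,dG_n=O(n^{-r}).$$

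Insert (23) on the left and apply Cauchy's formula in the variable $\kappa$. Along the open gaps we obtain

$$\Omega_n-k_n^2\sim\sum_{j\ge1}E_jk_n^{-j}. \tag{27}$$

### C. Commensurate periods

Assume (3), and suppose that infinitely many gaps are open. By (25), the numbers $\Omega_n-k_n^2$ belong to a fixed arithmetic progression. They tend to zero, so they vanish at all open gaps with $|n|$ large. Equation (27) then forces $E_j=0$ for every $j$. Thus $\Omega-\kappa^2$ decays on $\mathcal D$ faster than any power of $\lambda$.

For integers $j\ge0$ and radii $R\in(\mathbb Z+\frac12)\pi/T$ with $R\ge R_0$, consider the moments

$$I_j(R)=\oint_{|\lambda|=R}\Omega\,\kappa^{2j+1}d\kappa.$$

The form $\kappa^{2j+3}d\kappa$ is exact, so $I_j(R)\to0$ as $R\to\infty$. By Cauchy's theorem, $I_j(R)-I_j(R_0)$ is the sum of the same integrals over the circles $C_n$ with $R_0<|k_n|<R$. Closed gaps contribute nothing. We show that the contributions of all open gaps have imaginary parts of the same sign.

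For an open gap, put $F(w)=\int_0^wx\,(k_n+x)^{2j+1}dx$. Integrate by parts and collapse the contour onto the cut $\xi=iy$. With $v=\sqrt{h_n^2-y^2}$, this gives

$$\oint_{C_n}\Omega\,\kappa^{2j+1}d\kappa=-\oint_{C_n}F(w)\,dG_n=-i\int_{-h_n}^{h_n}[F(v)-F(-v)]\,\frac{dG_n}{d\xi}(iy)\,dy.$$

The bracket satisfies

$$F(v)-F(-v)=\int_0^vx\,\big[(k_n+x)^{2j+1}-(k_n-x)^{2j+1}\big]\,dx\ \ge\ \tfrac23k_n^{2j}v^3,$$

because the binomial expansion contains only even powers of $k_n$, with positive coefficients.

By (26), we may fix $R_0$, independently of $j$, so that $\mathrm{Re}\,dG_n/d\xi\ge\frac12$ on all the cuts. Using $\int_{-h_n}^{h_n}v^3dy=3\pi h_n^4/8$, we find

$$-\mathrm{Im}\oint_{C_n}\Omega\,\kappa^{2j+1}d\kappa\ \ge\ \frac\pi8\,h_n^4k_n^{2j}.$$

Letting $R\to\infty$, we arrive at

$$\boxed{\;\frac\pi8\sum_{|k_n|>R_0}h_n^4k_n^{2j}\ \le\ \mathrm{Im}\,I_j(R_0)\ \le\ c_1c_2^{2j}\;} \tag{28}$$

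Here $c_2=\max_{|\lambda|=R_0}|\kappa|$, and $c_1$ does not depend on $j$. Letting $j\to\infty$ shows that $h_n=0$ whenever $|k_n|>\max(R_0,c_2)$. This contradicts the assumption that infinitely many gaps are open, and completes the proof of Theorem 1.

## IV. INPUTS THAT RECUR EXACTLY

The preceding results have two contrasting consequences for the initial value problem.

**Theorem 3.**

*(a) Fix $T,L_0>0$. The inputs $\psi(\cdot,0)$ of finite-gap solutions that satisfy (2), with $\tau=0$ and $L$ an integer multiple of $L_0$, are dense in $L^2(0,T)$. If $L_0/z_T$ is irrational, the same is true for real-analytic solutions of infinite genus.*

*(b) Let $\omega>0$, and let $a_0,a_+,a_-$ be complex numbers with $a_+a_-\neq0$. The solution with*

$$\psi(t,0)=a_0+a_+e^{i\omega t}+a_-e^{-i\omega t} \tag{29}$$

*does not satisfy (2) for any $L>0$, $\tau$ and $\theta$.*

### A. Density of exact recurrence

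We use two published facts. Smooth finite-gap potentials are dense in $L^2$ [24]. The potentials for which all non-real zeros of $1-\Delta^2$ are simple and all real zeros are double form an open dense set in $L^2$ [20]. It therefore suffices to approximate a nonzero smooth input that has both properties.

For such an input, $1-\Delta^2=PS^2$. Here $P$ is monic with $2N$ simple non-real roots, and $S$ is a real entire function with simple real zeros. Put

$$W(t)=\Phi(t,0)\,\frac{M-\Delta}{S}\,\Phi(t,0)^{-1}.$$

This matrix is entire, since $M=\pm I$ at the zeros of $S$. It belongs to $su(2)$ for real $\lambda$, and it satisfies $\det W=P$ and $W_t=[U,W]$.

The first line of (22) needs only $T$-periodicity and holds at any base point $t$. It gives $W=\mu\,[-i\sigma_3+O(1/\lambda)]$ on $\mathcal D$, for a suitable sign of $S$. By the maximum principle, $W$ is a polynomial of the form (5). The coefficient of $\lambda^N$ in $W_t=[U,W]$ shows that $N\ge1$ and $(W_1)_{12}=\psi(t,0)$. So the solution is generated by a regular matrix.

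Near a cut, $1-\Delta^2=\sin^2(Tu\mu)$. Its zeros at the roots of $P$ are simple, so $u\ne0$ there. Consider a variation with all $\dot\kappa_j=0$. Then $\mu\dot\kappa$ is a real polynomial of degree below $N$. It equals $u\dot P/2$ at the roots of $P$, and so it determines $\dot P$. These variations thus form a space of dimension at most $N$. Consequently the $d\kappa_j$ are independent, and the level set $\Lambda$ of $(\kappa_1,\dots,\kappa_N)$ is an $N$-dimensional manifold near $P$.

Every nonempty open subset of $\Lambda$ near $P$ contains a point where $(\Omega_1,\dots,\Omega_N)$ has rank $N$. Otherwise the constant rank theorem, applied at a point of maximal rank, would give a path contradicting Lemma 4(ii).

Hence $\Lambda$ contains nondegenerate polynomials, arbitrarily close to $P$, with all $\Omega_j\in(\pi/L_0)\mathbb Q$. They satisfy (10) with $\tau=\beta=0$ and $L$ a multiple of $L_0$. Lemmas 1(i) and 3 give doubly periodic solutions whose inputs are arbitrarily close to the given one. If $L_0/z_T$ is irrational, these solutions are seeds, and Sec. II D gives nearby solutions of infinite genus. This proves Theorem 3(a).

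In particular, the choice $L_0=z_T$ shows that exact nonlinear revivals at multiples of the linear Talbot length occur for a dense set of inputs. By Theorem 1(a), every smooth input with such a revival is finite-gap.

### B. A pump with two sidebands

For the input (29), put $T=2\pi/\omega$ and $y=e^{i\omega t}$. The equation $\Phi_t=U\Phi$ becomes

$$i\omega\frac{d\Phi}{dy}=\Big(A_0+\frac{A_1}y+\frac{A_2}{y^2}\Big)\Phi,$$

where

$$A_0=\begin{pmatrix}0&a_+\\-\bar a_-&0\end{pmatrix},\qquad A_1=\begin{pmatrix}-i\lambda&a_0\\-\bar a_0&i\lambda\end{pmatrix},\qquad A_2=\begin{pmatrix}0&a_-\\-\bar a_+&0\end{pmatrix}.$$

The eigenvalues $\pm\nu$ of $A_0$ are distinct, so $y=\infty$ is an irregular singular point of Poincaré rank one. By the classical Stokes factorisation [25], $M$ or its inverse is conjugate to

$$\begin{pmatrix}1&0\\s_1&1\end{pmatrix}\begin{pmatrix}1&s_2\\0&1\end{pmatrix}e^{2\pi i\Theta\sigma_3},\qquad\Theta=\pm\frac{\operatorname{tr}(A_0A_1)}{2i\omega\nu}.$$

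The formal exponent $\Theta$ does not depend on $\lambda$, because $\operatorname{tr}(A_0\sigma_3)=0$. The product can be scalar only if $s_1=s_2=0$, and it then equals $e^{2\pi i\Theta\sigma_3}$. Hence $M(\lambda)$ takes at most one of the two values $\pm I$. This is an analogue of Ince's theorem for the Mathieu equation.

At a closed gap with $|n|$ large, $M=(-1)^nI$. So at least every second gap with large index is open. By Theorem 1(c), the solution cannot be doubly periodic. This proves Theorem 3(b).

## V. CONCLUSION

The first-order family is a small part of the class of doubly periodic solutions of the focusing NLSE. Smooth doubly periodic solutions must be finite-gap precisely when the periods satisfy the Talbot condition (3). For all other periods, resonant gaps can be opened one after another while the periods stay fixed. The process converges to real-analytic solutions of infinite genus. Such solutions accumulate at almost every A-type and B-type solution, and inherit its type of recurrence and, to any accuracy, its power spectrum.

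Exact recurrence is sensitive to the input. The three-wave input commonly used in MI experiments never returns exactly, whether its frequency lies inside or outside the gain band. An arbitrarily small change of that input, or of any other periodic input, makes the return exact at some distance.

The results have definite limits. The construction leaves the phase $\theta$ free, and it gives the infinite-genus solutions as limits rather than in closed form. Theorem 3(a) gives no bound on the recurrence distance. The proof of Theorem 1(a) uses the asymptotic expansion to all orders, so it makes no claim about fields of finite smoothness.
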